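\documentclass[11pt,a4paper,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title{Multiple Deletion Correcting Codes\\from Linear Checksums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Varshamov-Tenengolts code corrects one deletion with a single linear congruence and about $\log n$ redundant bits. Extending it to more deletions is an old problem, and the classical extension, due to Helberg, has redundancy linear in $n$. We show that for every fixed $k\ge2$, the optimal redundancy of a $k$-deletion code defined by linear checksums is $\Theta(\log^2n)$. The upper bound is an explicit congruence $\sum_i w_ic_i\equiv\alpha \pmod m$ with $\log m=O(k^3\log^2n)$, every class of which corrects $k$ insertions, deletions and substitutions, in near-linear time for fixed $k$. The lower bound holds for two deletions, for arbitrary weights in an arbitrary abelian group, and even if only one class is required to be a code. Thus the indicator vectors of Sima, Raviv, and Bruck, or some other nonlinear ingredient, are necessary for logarithmic redundancy. We also show that checksums of indicator vectors attain logarithmic redundancy once the patterns have length $2k-1$, and cannot attain it with patterns of length at most $k/2$.
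\end{abstract}

\section{Introduction}
Two sequences in $\{0,1\}^n$ are \emph{$k$-confusable} if they have a common subsequence of length $n-k$. A set $\cC\subseteq\{0,1\}^n$ is a \emph{$k$-deletion code} if no two of its members are $k$-confusable, and its \emph{redundancy} is $n-\log|\cC|$. Logarithms are binary, and $[n]=\{1,\ldots,n\}$. An \emph{edit} is an insertion, a deletion or a substitution.

Levenshtein~\cite{Lev} proved that for fixed $k$ the optimal redundancy lies between $k\log n-O(1)$ and $2k\log n+O(1)$. He also showed that the Varshamov-Tenengolts (VT) code~\cite{VT}
\[
\Big\{\bc:\ \sum_{i=1}^n ic_i\equiv\alpha \pmod{n+1}\Big\}
\]
corrects one deletion. It is natural to ask whether other weights correct more. For an abelian group $G$, weights $\bw\in G^n$ and $\alpha\in G$, let
\[
\cC(\bw,\alpha)\triangleq\Big\{\bc\in\{0,1\}^n:\ \sum_{i=1}^n c_iw_i=\alpha\Big\}.
\]
We call such a set a \emph{VT-type code}. The definition covers every finite system of linear congruences and linear equations in the bits of $\bc$.

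Helberg's codes~\cite{HF,APFC} are of VT type and correct $k$ deletions, but their weights grow exponentially and their redundancy is $\Omega(n)$ already for $k=2$ (see~\cite{BGZ}). The binary affine codes of Cheng, Guruswami, Haeupler, and Li~\cite{CGHL} are of VT type with $G=\Z_2^r$. They spend $\epsilon n$ bits on $O(\epsilon^3n)$ errors, a trade-off that gives no less than order $n^{2/3}$ for fixed $k$.

Logarithmic redundancy has been reached by nonlinear constructions, beginning with~\cite{BGZ}. Sima, Raviv, and Bruck~\cite{SRB} pointed to the extension of the VT construction as an open problem, and observed that the checks $\sum_i i^jc_i$ fail. They obtained $7\log n+o(\log n)$ for two deletions by applying such checks to the indicator vectors of the patterns $10$ and $01$. Later work reached the leading terms $8k\log n$~\cite{SB}, $4\log n$ for $k=2$~\cite{GH}, and $(2k-1)\log n$~\cite{EG1,EG2}. These results leave open whether the nonlinearity is needed, and how well linear checksums can do. The next two theorems answer both questions.

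\begin{theorem}\label{thm:upper}
For $n\ge2$ and $1\le k\le n$ there are explicit integers $w_1,\ldots,w_n$ and $m$, with $\log m=O(k^3\log^2n)$, such that every $\bc\in\{0,1\}^n$ can be recovered from $\sum_iw_ic_i \bmod m$ and any sequence obtained from $\bc$ by at most $k$ edits. The recovery takes $n\cdot\mathrm{poly}(k,\log n)$ time.
\end{theorem}

In particular, all $m$ classes of this congruence are $k$-deletion codes, and the largest has redundancy at most $\log m$.

\begin{theorem}\label{thm:lower}
For all sufficiently large $n$, every VT-type two-deletion code of length $n$ has redundancy at least $10^{-5}\log^2n$.
\end{theorem}

Hence the optimal redundancy of VT-type codes is $\Theta(\log n)$ for one deletion and $\Theta(\log^2n)$ for every fixed larger number. For example, no bounded number of congruences with polynomial moduli partitions $\{0,1\}^n$ into two-deletion codes, whatever the weights.

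The same methods show how far the approach of~\cite{SRB} extends. A \emph{checksum with window $v$} is a map $\bc\mapsto\sum_{t=1}^nf_t(c_{t-v+1},\ldots,c_t)$, where $f_t:\{0,1\}^v\to G$ are arbitrary functions and $c_t=0$ for $t\le0$. Up to a constant, these are the linear checksums of the indicator vectors of patterns of length $v$. Let $r_v(n,k)$ be the least value of $\log|G|$ for which some such checksum distinguishes every two distinct $k$-confusable sequences.

\begin{theorem}\label{thm:window}
Fix $k\ge2$ and $v\ge1$. If $v\le k/2$ then $r_v(n,k)=\Theta(\log^2n)$. If $v\ge2k-1$ then $r_v(n,k)=\Theta(\log n)$.
\end{theorem}

So the $10$- and $01$-indicators, which suffice for two deletions, cannot give logarithmic redundancy for four. The second half of Theorem~\ref{thm:window} is essentially an argument of Sima and Bruck~\cite{SB,SBtrace}, who state it with longer windows.

Our results do not improve the redundancy of unrestricted deletion codes, and they do not determine the optimal dependence on $k$ for VT-type codes.

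Theorem~\ref{thm:upper} follows the multilevel scheme of Irmak, Mihaylov, and Suel~\cite{IMS}, which Belazzougui~\cite{Bel} made deterministic with nonlinear block signatures. Our observation is that a block signature only has to distinguish a block from its own small shifts, and that VT checksums on arithmetic progressions do so. (Interleaved VT checksums are familiar from burst correction; see~\cite{SWGY}.) For a prime $p$ and a binary sequence $\bu$ of length $\ell$, let
\begin{equation}\label{eq:H}
H(\bu)\triangleq\Big(\sum_{i\in[\ell],\ i\equiv j \bmod s} i^{\delta}u_i \bmod p\Big)_{s\in[k],\ j\in[s],\ \delta\in\{0,1\}}\in\mathbb{F}_p^{\,k(k+1)}.
\end{equation}

\begin{lemma}\label{lem:shift}
Let $p>\max\{\ell,k\}$, and let $\bu,\bu'$ be length $\ell$ substrings of one binary sequence whose starting points differ by at most $k$. If $H(\bu)=H(\bu')$ then $\bu=\bu'$.
\end{lemma}
\begin{proof}
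Say $\bu'$ starts $s\in[k]$ positions after $\bu$. Fix $j\le\min\{s,\ell\}$. On the positions $j,j+s,j+2s,\ldots$, the entries of $\bu$ are $z_0,\ldots,z_{q-1}$ and those of $\bu'$ are $z_1,\ldots,z_q$, for some bits $z_0,\ldots,z_q$ with $q\le\ell$. The check with $\delta=0$ gives $z_0=z_q$. The check with $\delta=1$ then gives
\[
0\equiv\sum_{i=0}^{q-1}(j+is)(z_i-z_{i+1})=s\sum_{i=1}^{q-1}(z_i-z_q)\pmod p.
\]
The terms $z_i-z_q$ all lie in $\{0,1\}$ or all lie in $\{0,-1\}$, and $s,q<p$. So they all vanish, and $z_0=\cdots=z_q$.
\end{proof}

Theorem~\ref{thm:lower} rests on a conflict between two kinds of shifts. Write
\[
a_t\triangleq w_t-w_{t-1},\qquad b_t\triangleq w_t-w_{t-2}=a_t+a_{t-1}.
\]
Shifting a stretch by one position changes the checksum by a sum of $a_t$'s, and shifting it by two can change the checksum by a sum of terms $(-1)^tb_t$. The weights $w_t=t$ keep sums of the first kind away from zero, and the weights $w_t=(-1)^tt$ do so for the second. Two deletions can produce both shifts side by side, and then the fluctuations of each sum hide the drift of the other. We show that preventing this costs $\Omega(\log n)$ bits at each of $\Omega(\log n)$ scales.

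\section{Outline}
Call $\bw\in G^\ell$ \emph{separating} if $\sum_ic_iw_i\ne\sum_ic_i'w_i$ for all distinct $2$-confusable $\bc,\bc'\in\{0,1\}^\ell$. Let
\[
\cS(\bw)\triangleq\Big\{\sum_{i=1}^\ell x_iw_i:\ x_i\in\Z,\ |x_i|\le\ell\Big\},\qquad Q(\bw)\triangleq|\cS(\bw)|.
\]
Theorem~\ref{thm:lower} follows from two lemmas. The first passes from a single large class to an interval on which every class is a code and the weights have few combinations. The second shows that separating weights have many combinations.

\begin{lemma}\label{lem:local}
Let $n$ be sufficiently large, and let $\cC(\bw,\alpha)$ be a two-deletion code of length $n$ with redundancy at most $r\le\log^2n$. Then there is an interval $U\subseteq[n]$ of length $\ell=\lfloor n^{1/5}\rfloor$ such that the restriction $\bw^U$ is separating and $Q(\bw^U)\le2^{2r+1}$.
\end{lemma}

\begin{lemma}\label{lem:span}
If $\ell$ is sufficiently large and $\bw\in G^\ell$ is separating, then $\log Q(\bw)\ge(\log^2\ell)/1200$.
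\end{lemma}

Indeed, a code with redundancy at most $r=10^{-5}\log^2n$ would give $2r+1\ge(1-o(1))(\log^2n)/30000$, which is false for large $n$.

In both lemmas we may assume that $G$ is finite. The weights generate a group $\Z^d\times F$ with $F$ finite, and reducing $\Z^d$ modulo a large integer is injective on the finite set $\cS(\bw)$.

A \emph{character} is a homomorphism $\chi:G\to\mathbb{R}/\Z$. We write $\|\theta\|$ for the distance from $\theta$ to the nearest integer, $e(\theta)=\exp(2\pi\sqrt{-1}\,\theta)$, and $\E_\chi$ for the average over all characters. Thus $\E_\chi e(\chi(g))$ equals $1$ if $g=0$ and $0$ otherwise. We use the elementary bounds
\begin{equation}\label{eq:trig}
2\|\theta\|\le|\sin\pi\theta|\le\pi\|\theta\|,\qquad|\cos\pi\theta|\le1-4\|\theta\|^2\le\exp(-4\|\theta\|^2).
\end{equation}

Deletions enter the proof of Lemma~\ref{lem:span} only through the following claim.

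\begin{lemma}\label{lem:pattern}
Let $\bw\in G^\ell$ be separating and let $q$ be odd, $3\le q<\ell$. If $S\subseteq\{2,\ldots,q-1\}$ and $T\subseteq\{q+1,\ldots,\ell\}$ are not both empty, then
\[
\sum_{t\in S}a_t+\sum_{t\in T}(-1)^tb_t\ne0 .
\]
\end{lemma}
\begin{proof}
Let $\bz\in\{0,1\}^\ell$ have ones exactly at the odd positions $t\ge q$. Obtain $\bc$ from $\bz$ by flipping the positions in $S\cup T$. Obtain $\bc'$ from $\bc$ by deleting $c_1$ and $c_q$ and appending $z_{\ell-1},z_\ell$. Then $\bc$ and $\bc'$ are $2$-confusable.

The same operation applied to $\bz$ returns $\bz$. Hence $\bc'$ is $\bz$ with the positions $t-1$ for $t\in S$ and $t-2$ for $t\in T$ flipped. In particular, $\bc$ and $\bc'$ differ at position $\max(S\cup T)$. For $t\in S$ we have $z_t=z_{t-1}=0$, and for $t\in T$ we have $z_t=z_{t-2}=t\bmod 2$. So the displayed sum equals $\sum_i(c_i-c_i')w_i$, which is nonzero.
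\end{proof}

Distinct elements of $\cS(\bw)$ will come from a triangular system of characters.

\begin{lemma}\label{lem:tri}
Let $g_1,\ldots,g_M\in G$, let $\chi_1,\ldots,\chi_M$ be characters, let $\lambda$ be a positive integer and let $\gamma>0$. Suppose that $\|j\chi_s(g_s)\|>\gamma$ for all $s\in[M]$ and $j\in[\lambda]$, and that $\|\chi_s(g_{s'})\|\le\gamma/(\lambda M)$ whenever $s<s'$. Then the $(\lambda+1)^M$ sums $\sum_sj_sg_s$ with $0\le j_s\le\lambda$ are distinct.
\end{lemma}
\begin{proof}
Given two different coefficient vectors, let $s$ be the first index where they differ, and apply $\chi_s$ to the difference of the two sums. The term of index $s$ has norm greater than $\gamma$, and the later terms have total norm at most $\gamma$.
\end{proof}

If $Q(\bw)>2^{\log^2\ell}$ then Lemma~\ref{lem:span} holds trivially. So in the next lemma and in Sections~\ref{sec:span} and~\ref{sec:char} we assume that $\bw\in G^\ell$ is separating, that $\ell$ is sufficiently large, and that $Q\triangleq Q(\bw)\le2^{\log^2\ell}$. We put
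\[
L\triangleq\lfloor\ell^{1/50}\rfloor,\qquad\rho\triangleq\lceil\log^2\ell\rceil+2 .
\]
Then $4Q\le2^\rho$, and every fixed power of $\rho$ is $o(\sqrt L)$. The main step finds a character that is fairly large on one element and much smaller on a constant fraction of the others of its kind.

\begin{lemma}\label{lem:step}
Let $P\subseteq\{2,\ldots,\lfloor\ell/2\rfloor\}$ with $|P|\ge L^{25}$. There are a character $\chi$, an element $g\in G$ and a set $P'\subseteq P$ with $|P'|\ge|P|/32$ for which one of the following holds.
\begin{itemize}
\item[(A)] $g=a_{2i'}-a_{2i}$ for some $i<i'$ in $P$, $\ \frac1{6L^3}<\|\chi(g)\|\le\frac1L$, and $\|\chi(a_{2j})\|\le\sqrt\rho\,L^{-9/2}$ for all $j\in P'$.
\item[(B)] $g=b_{2i}$ for some $i\in P$, $\ \frac1{24L^9}<\|\chi(g)\|\le\frac1L$, and $\|\chi(b_{2j})\|\le20\sqrt\rho\,L^{-25/2}$ for all $j\in P'$.
\end{itemize}
\end{lemma}

Section~\ref{sec:local} proves Lemma~\ref{lem:local}. Section~\ref{sec:span} derives Lemma~\ref{lem:span} from Lemma~\ref{lem:step}, which is proved in Section~\ref{sec:char}. Theorems~\ref{thm:upper} and~\ref{thm:window} are proved in Sections~\ref{sec:dec} and~\ref{sec:window}. The character sums follow the method of Hal\'asz~\cite{Hal}, and Lemma~\ref{lem:prune} below is in the spirit of Chang's lemma~\cite{Cha}.

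\section{Proof of Lemma~\ref{lem:local}}\label{sec:local}
Let $\cC=\cC(\bw,\alpha)$ and $K=\lfloor n/\ell\rfloor$, and divide $[K\ell]$ into $K$ consecutive intervals of length $\ell$. We show that at most $K/4$ of them violate the bound on $Q$, and that fewer than $K/2$ fail to be separating.

\textbf{The bound on $Q$.} Let $X,X'$ be independent and uniform in $\{0,1\}^n$, and let $Z=\sum_i(X_i-X_i')w_i$. Then
\[
\Phi(\chi)\triangleq\E\,e(\chi(Z))=\prod_{i=1}^n\cos^2\pi\chi(w_i),\qquad
p_0\triangleq\E_\chi\Phi(\chi)=\Pr[Z=0]\ge2^{-2r},
\]
since $Z=0$ when $X,X'\in\cC$. Let $\nu$ be the probability distribution on characters that is proportional to $\Phi$. For $U\subseteq[n]$ put $E_U(\chi)=\sum_{i\in U}\|\chi(w_i)\|^2$. By~\eqref{eq:trig} we have $\Phi\le\exp(-8E_{[n]})$, so Jensen's inequality gives
\[
\exp\big(8\,\E_\nu E_{[n]}\big)\le\E_\nu\exp\big(8E_{[n]}\big)\le1/p_0 .
\]
Thus $\E_\nu E_{[n]}\le r/4$, and all but at most $K/4$ of the intervals satisfy $\E_\nu E_U\le r/K$.

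Fix such an interval and let $g\in\cS(\bw^U)$. By the Cauchy-Schwarz inequality, $\|\chi(g)\|^2\le\ell^3E_U(\chi)$. Therefore, for large $n$,
\[
\Pr[Z=g]=p_0\,\E_\nu\cos2\pi\chi(g)\ge p_0\big(1-2\pi^2\ell^3r/K\big)\ge p_0/2 .
\]
These events are disjoint, so $Q(\bw^U)\le2/p_0\le2^{2r+1}$.

\textbf{Separation.} For $j\in[\ell]$, let $V_j$ consist of the $j$-th position of each of the $K$ intervals. Call $i\in V_j$ \emph{frozen} at $\bc\in\cC$ if every codeword that agrees with $\bc$ outside $V_j$ also agrees with it at $i$. Let $f_j(\bc)$ be the number of frozen positions in $V_j$.

For a uniformly random codeword, the entropy of the bits in $V_j$ given all the other bits is at least $(n-r)-(n-K)=K-r$. It is also at most $K-\E f_j$. Hence $\E f_j\le r$, and some $\bc\in\cC$ has at most $\ell r<K/2$ frozen positions in total.

Let $U$ be an interval with no position frozen at $\bc$. For each $j$, choose $\bc^{(j)}\in\cC$ that agrees with $\bc$ outside $V_j$ and differs from it at the $j$-th position of $U$. The sets $V_j$ are disjoint. So for every $J\subseteq[\ell]$, the sequence $\bc+\sum_{j\in J}(\bc^{(j)}-\bc)$ is binary and has checksum $\alpha$. It follows that every $\bu\in\{0,1\}^\ell$ is the restriction to $U$ of a codeword.

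Suppose that distinct $2$-confusable $\bu,\bu'$ had the same checksum under $\bw^U$. Take a codeword whose restriction is $\bu$, and replace $\bu$ by $\bu'$. The result is another codeword, $2$-confusable with the first, which is impossible. Thus $\bw^U$ is separating. \hfill$\square$

\section{Proof of Lemma~\ref{lem:span}}\label{sec:span}
Start from $P_0=\{2,\ldots,\lfloor\ell/2\rfloor\}$ and apply Lemma~\ref{lem:step} repeatedly, $M_0=\lfloor(\log\ell)/11\rfloor$ times. Step $s$ is applied to $P_{s-1}$ and produces $\chi_s$, $g_s$ and $P_s\subseteq P_{s-1}$. Every step is allowed, because
\[
|P_s|\ge\tfrac{\ell}{3}\,32^{-M_0}\ge\tfrac13\ell^{6/11}\ge L^{25}.
\]
The same alternative occurs in $M\ge M_0/2$ of the steps. We keep only those steps, and check the hypotheses of Lemma~\ref{lem:tri} with $\lambda=\lfloor L/2\rfloor$.

Since $\|\chi_s(g_s)\|\le1/L$, we have $\|j\chi_s(g_s)\|=j\|\chi_s(g_s)\|\ge\|\chi_s(g_s)\|$ for $j\in[\lambda]$. If $s<s'$, then $g_{s'}$ is formed from indices in $P_{s'-1}\subseteq P_s$. This gives the following bounds.

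\textbf{Case (A).} Take $\gamma=1/(6L^3)$. Then $\|\chi_s(g_{s'})\|\le2\sqrt\rho\,L^{-9/2}\le1/(3L^4M)\le\gamma/(\lambda M)$.

\textbf{Case (B).} Take $\gamma=1/(24L^9)$. Then $\|\chi_s(g_{s'})\|\le20\sqrt\rho\,L^{-25/2}\le1/(12L^{10}M)\le\gamma/(\lambda M)$.

Each $g_s$ is a combination of the weights with coefficients in $\{0,\pm1\}$, and $\lambda M\le\ell$. So the sums in Lemma~\ref{lem:tri} lie in $\cS(\bw)$, and
\[
\log Q\ge\frac{M_0}{2}\log\frac L2=(1-o(1))\frac{\log^2\ell}{1100}.
\]
This proves the lemma. \hfill$\square$

\section{Proofs of the Character Lemmas}\label{sec:char}
The upper bound $\|\chi(g)\|\le1/L$ in Lemma~\ref{lem:step} is what makes a step worth about $\log L$ bits rather than one. We secure it by first discarding a few elements.

\begin{lemma}\label{lem:prune}
Let $(g_i)_{i\in I}$ be combinations of the weights with coefficients in $\{0,\pm1\}$, and let $B>0$. There is $I^*\subseteq I$ with $|I\setminus I^*|\le BL^2\rho^3$ such that every character with $\sum_{i\in I^*}\|\chi(g_i)\|^2\le B$ satisfies $\|\chi(g_i)\|\le1/L$ for all $i\in I^*$.
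\end{lemma}
\begin{proof}
Start with $I^*=I$. While the conclusion fails, choose a character $\chi$ and an element that witness the failure, and remove from $I^*$ every $i$ with $\|\chi(g_i)\|>1/(L\rho)$. Each round removes at most $BL^2\rho^2$ indices.

Suppose that there were $\rho$ rounds. Their characters and witnesses would satisfy Lemma~\ref{lem:tri} with $M=\rho$, $\lambda=1$ and $\gamma=1/L$. This would give $2^\rho>Q$ distinct elements of $\cS(\bw)$. So the process stops in fewer than $\rho$ rounds.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:step}]
Let $I$ consist of the $\lfloor|P|/2\rfloor$ smallest elements of $P$, and let $J=P\setminus I$. Put
\[
\eta=L^9/|I|\le\tfrac14,\qquad R=L^3,\qquad N=\lfloor(|J|-1)/R\rfloor .
\]
Then $RN\ge|J|-R\ge|P|/3$. Choose $i_0<\cdots<i_R$ in $J$ so that each interval $(i_{j-1},i_j]$ contains exactly $N$ elements of $J$. Let $T_j=\{2i_{j-1}+1,\ldots,2i_j\}$. Since $b_t=a_t+a_{t-1}$, the following sum telescopes:
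\[
d_j\triangleq\sum_{t\in T_j}(-1)^tb_t=a_{2i_j}-a_{2i_{j-1}} .
\]
Apply Lemma~\ref{lem:prune} to $(b_{2i})_{i\in I}$ with $B=\rho/\eta$, and to $(d_j)_{j\in[R]}$ with $B=2\rho$. The first application removes at most $|I|\rho^4L^{-7}$ indices and the second at most $2\rho^4L^2$. We obtain $I^*\subseteq I$ and $J^*\subseteq[R]$ with $|I^*|\ge|I|/2$ and $|J^*|\ge R/2$.

\textbf{A random pattern.} Choose sets $S$ and $T$ by the following independent choices.
\begin{itemize}
\item For $i\in I^*$, each of $2i-1$ and $2i$ is put in $S$ independently with probability $\eta$.
\item For $j\in J^*$, the set $T\cap T_j$ is empty with probability $3/4$, is all of $T_j$ with probability $1/8$, and is drawn uniformly from the subsets of $T_j$ with probability $1/8$.
\end{itemize}
The sets have no other elements. Let $Y=\sum_{t\in S}a_t+\sum_{t\in T}(-1)^tb_t$, which lies in $\cS(\bw)$. By Lemma~\ref{lem:pattern} with $q=2\max I+1$, we have $Y=0$ only if $S=T=\emptyset$. Hence
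\begin{equation}\label{eq:zero}
\Pr[Y=0]\le(7/8)^{R/2}<2^{-\rho-1}\le\frac1{8Q}.
\end{equation}

By independence,
\[
\varphi(\chi)\triangleq\E\,e(\chi(Y))=\prod_{i\in I^*}A_i(\chi)\prod_{j\in J^*}F_j(\chi),
\]
where $A_i$ is the contribution of the positions $2i-1,2i$, and $F_j$ is that of $T_j$. Put $E_j(\chi)=\sum_{t\in T_j}\|\chi(b_t)\|^2$. The Appendix verifies that
\begin{align}
|A_i|&\le\exp\!\big(-6\eta\|\chi(a_{2i-1})\|^2-6\eta\|\chi(a_{2i})\|^2\big),&|\arg A_i|&\le4\pi\eta\|\chi(b_{2i})\|,\label{eq:A}\\
|F_j|&\le\exp\!\big(-\tfrac12\|\chi(d_j)\|^2-\tfrac1{16}\min\{1,E_j\}\big),&|\arg F_j|&\le\pi\|\chi(d_j)\|.\label{eq:F}
\end{align}
The roles of $a$ and $b$ are crossed in these bounds. The $a$'s on the left part and the $b$'s on the right part make the modulus small. The phase is controlled by the $b$'s on the left and by the $d_j$, which are differences of $a$'s on the right.

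\textbf{A character with a large phase.} Call $\chi$ \emph{heavy} if $|\varphi(\chi)|\ge1/(4Q)$. Suppose that every heavy character had $|\arg\varphi(\chi)|\le\pi/3$. Then every character would satisfy
\[
\operatorname{Re}\varphi\ge\tfrac12|\varphi|^2-\frac3{8Q}.
\]
For heavy characters this follows from $\operatorname{Re}\varphi\ge|\varphi|/2$, and for the others from $\operatorname{Re}\varphi\ge-|\varphi|$. Now $\E_\chi|\varphi|^2$ is the probability that two independent copies of $Y$ coincide, which is at least $1/Q$. Averaging would give $\Pr[Y=0]=\E_\chi\varphi\ge1/(8Q)$, contrary to~\eqref{eq:zero}.

So we may fix a heavy character $\chi$ with $|\arg\varphi(\chi)|>\pi/3$. By the phase bounds in~\eqref{eq:A} and~\eqref{eq:F},
\begin{equation}\label{eq:alt}
\|\chi(d_j)\|>\frac1{6L^3}\ \text{ for some }j\in J^*,\qquad\text{or}\qquad\|\chi(b_{2i})\|>\frac1{24L^9}\ \text{ for some }i\in I^*,
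\end{equation}
since otherwise the phase would be at most $\pi/6+\pi/6$. As $|\varphi(\chi)|\ge\exp(-\rho)$, the modulus bounds give
\begin{equation}\label{eq:energy}
\sum_{i\in I^*}\big(\|\chi(a_{2i-1})\|^2+\|\chi(a_{2i})\|^2\big)\le\frac\rho{6\eta},\qquad
\sum_{j\in J^*}\|\chi(d_j)\|^2\le2\rho,\qquad
\sum_{j\in J^*}\min\{1,E_j\}\le16\rho .
\end{equation}
The first inequality implies $\sum_{i\in I^*}\|\chi(b_{2i})\|^2\le\rho/\eta$. By the choice of $I^*$ and $J^*$, all the values $\|\chi(b_{2i})\|$ for $i\in I^*$ and $\|\chi(d_j)\|$ for $j\in J^*$ are therefore at most $1/L$.

\textbf{Case (A).} Suppose that the first alternative in~\eqref{eq:alt} holds, and let $g=d_j$. By~\eqref{eq:energy}, at most $|I|/6$ indices $i\in I^*$ have $\|\chi(a_{2i})\|^2>\rho/L^9$. Let $P'$ consist of the other indices in $I^*$. Then $|P'|\ge|I|/3\ge|P|/32$.

\textbf{Case (B).} Suppose that the second alternative holds, and let $g=b_{2i}$. By~\eqref{eq:energy}, at most $16\rho\le R/4$ indices $j\in J^*$ have $E_j>1$. The other indices in $J^*$ number at least $R/4$, and their values $E_j$ sum to at most $16\rho$. The corresponding sets $T_j$ contain the position $2i'$ for at least $RN/4\ge|P|/12$ indices $i'\in J$. At most $|P|/25$ of these have $\|\chi(b_{2i'})\|^2>400\rho/|P|$. Let $P'$ consist of the rest. Then $|P'|\ge|P|/12-|P|/25\ge|P|/32$, and the required bound on $P'$ follows from $|P|\ge L^{25}$.
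\end{proof}

\section{Encoding and Decoding Algorithms}\label{sec:dec}
We turn to Theorem~\ref{thm:upper}. Let $N=2^{\lceil\log n\rceil}$, let $p$ be the least prime larger than $N$, so that $p\le2N$, and pad $\bc$ with zeros to length $N$. For $0\le h\le\log N$, cut $\bc$ into consecutive \emph{level $h$ blocks} $\bc^{(h,1)},\bc^{(h,2)},\ldots$ of length $2^h$.

\subsection{The checksum}
With $H$ as in~\eqref{eq:H}, consider the Reed-Solomon syndromes
\begin{equation}\label{eq:checks}
\sum_{j=1}^{N/2^h}j^{d}\,H\big(\bc^{(h,j)}\big)\in\mathbb{F}_p^{\,k(k+1)},\qquad0\le h\le\log N,\quad0\le d<4k .
\end{equation}
The map $H$ is linear. So~\eqref{eq:checks} is a list of $D=4k^2(k+1)(\log N+1)$ checks of the form $\sum_{i=1}^nW_{\mu,i}c_i\bmod p$, where $\mu\in[D]$ and $0\le W_{\mu,i}<p$. To merge them into one congruence, set
\[
w_i=\sum_{\mu=1}^DW_{\mu,i}(np)^{\mu-1},\qquad m=(np)^D .
\]
Each integer $\sum_iW_{\mu,i}c_i$ is less than $np$, so these integers are the base $np$ digits of $\sum_iw_ic_i\bmod m$. Hence this residue determines~\eqref{eq:checks}, and $\log m=O(k^3\log^2n)$.

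\subsection{Recovering $\bc$}
Let $\by$ be obtained from $\bc$ by at most $k$ edits, and let $\Delta$ be the length of $\by$ minus $n$. Extend $\by$ by zeros in both directions. Call an integer $\sigma$ \emph{admissible} if $|\sigma|+|\Delta-\sigma|\le k$. By the triangle inequality, two admissible integers differ by at most $k$.

The decoder keeps an estimate $\hat\bc\in\{0,1\}^N$, which is initially zero. For $h=\log N,\ldots,1,0$ it performs two steps.
\begin{enumerate}
\item Compute $H(\hat\bc^{(h,j)})$ for all $j$. Use the level $h$ syndromes in~\eqref{eq:checks} to correct up to $2k$ of these values, obtaining $H(\bc^{(h,j)})$ for all $j$. If $h=0$, read off the bits of $\bc$ and stop.
\item For each $j$, look for an admissible $\sigma$ such that the length $2^h$ substring of $\by$ starting at $(j-1)2^h+\sigma+1$ has hash $H(\bc^{(h,j)})$. If there is one, copy that substring into $\hat\bc^{(h,j)}$.
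\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
We show by induction that when level $h$ begins, $\hat\bc$ and $\bc$ differ in at most $2k$ level $h$ blocks. This holds at the top level, which has one block.

Assume it at level $h$. The block indices are distinct nonzero elements of $\mathbb{F}_p$. Hence, in each coordinate of $H$, the $4k$ syndromes determine an error vector of weight at most $2k$, and Step~1 succeeds. At level $0$, the coordinate $s=j=1$, $\delta=0$ of $H$ is the bit itself.

Fix an alignment of $\bc$ and $\by$ with at most $k$ edits. Call a block \emph{intact} if none of its bits is deleted or substituted and nothing is inserted between two of its bits. At most $k$ level $h$ blocks are not intact. An intact block appears in $\by$ with an offset $\sigma$ equal to the number of insertions minus the number of deletions before it. The same difference after it is $\Delta-\sigma$, so $\sigma$ is admissible.

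Step~2 therefore finds a match for every intact block. Any match starts within $k$ positions of the true one and has the same hash, so it equals the block by Lemma~\ref{lem:shift}. After Step~2, at most $k$ level $h$ blocks are wrong, and they contain at most $2k$ blocks of level $h-1$. This completes the induction.

Each level takes $n\cdot\mathrm{poly}(k)$ operations in $\mathbb{F}_p$, using the Berlekamp-Massey algorithm and a search for the roots of the error locator. There are $\log N+1$ levels.
\end{proof}

\begin{remark}
For an alphabet of size $q$, apply the checksum to each of the $\lceil\log q\rceil$ binary sequences formed by the digits of the symbols. An edit causes at most one edit in each of them. This gives a checksum $\sum_iw_i(c_i)$ of $O(k^3\log^2n\log q)$ bits that corrects $k$ edits.
\end{remark}

\section{Proof of Theorem~\ref{thm:window}}\label{sec:window}
\textbf{Case $v\le k/2$.} Theorem~\ref{thm:upper} gives the upper bound. For the lower bound, let $\ell=\lfloor n/v\rfloor$, and map $\bu\in\{0,1\}^\ell$ to the sequence $\bc$ with $c_{vi}=u_i$ and zeros elsewhere. A window of length $v$ contains at most one of the positions $vi$. So the checksum of $\bc$ is a constant plus $\sum_iu_iw_i$, for some $\bw\in G^\ell$.

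If $\bu$ and $\bu'$ are $2$-confusable, then their images are $2v$-confusable, and hence $k$-confusable. Thus $\bw$ is separating, and Lemma~\ref{lem:span} gives $\log|G|\ge\log Q(\bw)=\Omega(\log^2n)$.

\textbf{Case $v\ge2k-1$.} The largest class of the checksum is a $k$-deletion code, so the lower bound follows from~\cite{Lev}. For the upper bound we may take $v=2k-1$. Call $\bu\in\{0,1\}^v$ \emph{aperiodic} if it has no period smaller than $k$. Let $\mathbf{1}_{\bu}(\bc)_t$ be $1$ if the window of $\bc$ ending at $t$ equals $\bu$, and $0$ otherwise. Put $D=(2k+1)v+k$. We use the integer checks
\[
\sum_{t=1}^nt^d\,\mathbf{1}_{\bu}(\bc)_t,\qquad\bu\text{ aperiodic},\quad0\le d\le D,
\]
each taken modulo $n^{D+1}+1$, which loses no information. For fixed $k$ they occupy $O(\log n)$ bits.

Let $\bc\ne\bc'$ be $k$-confusable. The windows ending at their first difference are $\bz0$ and $\bz1$ for some $\bz$ of length $v-1$. One of the two is aperiodic, as observed by Robson~\cite{Rob}: periods $s,s'<k$ would give $0=z_{v-s}=z_{v-s-s'}=z_{v-s'}=1$. Call it $\bu$, and let $x=\mathbf{1}_{\bu}(\bc)$ and $x'=\mathbf{1}_{\bu}(\bc')$. Then $x\ne x'$, and the ones of $x$ are at least $k$ apart.

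A common subsequence matches all but $k$ positions of $\bc'$ to positions of $\bc$, in at most $2k+1$ runs of constant offset $s$ with $|s|\le k$. In each run, $x'_t=x_{t+s}$ except possibly at the first $v-1$ positions. So $[n]$ splits into at most $D$ intervals, each of which is a single point or satisfies $x_t'=x_{t+s}$ throughout.

On an interval of the second kind, $M_t\triangleq\sum_{i\le t}(x_i-x_i')$ equals a constant plus or minus a sum of $|s|$ consecutive entries of $x$. That sum is $0$ or $1$, so the integer $M_t$ does not take both signs on the interval. Hence there is a polynomial $\psi$ of degree less than $D$, with no integer roots, such that $\psi(t)M_t\ge0$ for all $t\in[n]$. Since $x\ne x'$,
\[
0<\sum_{t=1}^n\psi(t)M_t=\sum_{i=1}^n(x_i-x_i')\sum_{t=i}^n\psi(t).
\]
The inner sum is a polynomial in $i$ of degree at most $D$. So one of the checks distinguishes $\bc$ from $\bc'$. \hfill$\square$

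\section*{Appendix}
\noindent\underline{Proof of~\eqref{eq:A}}:
We have $A_i=f(\chi(a_{2i-1}))\,f(\chi(a_{2i}))$, where $f(\theta)=1-\eta+\eta e(\theta)$. By~\eqref{eq:trig} and $\eta\le1/4$,
\[
|f(\theta)|^2=1-4\eta(1-\eta)\sin^2\pi\theta\le1-12\eta\|\theta\|^2\le\exp(-12\eta\|\theta\|^2),
\]
which gives the modulus bound. Since $\operatorname{Re}f\ge1/2$, the principal argument of $f$ is smooth, odd and $1$-periodic. Its derivative is at most $|f'/f|\le4\pi\eta$ in absolute value. Therefore
\[
|\arg f(\theta)+\arg f(\theta')|=|\arg f(\theta)-\arg f(-\theta')|\le4\pi\eta\|\theta+\theta'\| .
\]
The phase bound follows, because $a_{2i-1}+a_{2i}=b_{2i}$.

\medskip
\noindent\underline{Proof of~\eqref{eq:F}}:
For $t\in T_j$, let $\theta_t\in[-\frac12,\frac12]$ represent $\chi((-1)^tb_t)$. Put $\sigma=\sum_t\theta_t$ and $\mu=\prod_t\cos\pi\theta_t\in[0,1]$. Then $\sigma\equiv\chi(d_j)\pmod1$. Since $(1+e(\theta))/2=e(\theta/2)\cos\pi\theta$,
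\[
F_j=\tfrac34+\tfrac18e(\sigma)+\tfrac18\mu\,e(\sigma/2).
\]
Thus $\operatorname{Re}F_j\ge1/2$ and
\[
|\operatorname{Im}F_j|\le\tfrac18\big(|\sin2\pi\sigma|+|\sin\pi\sigma|\big)\le\tfrac{3\pi}8\|\sigma\| ,
\]
so $|\arg F_j|\le\pi\|\sigma\|$. For the modulus,
\[
\big|\tfrac34+\tfrac18e(\sigma)\big|^2=\tfrac{49}{64}-\tfrac38\sin^2\pi\sigma\le\tfrac{49}{64}-\tfrac32\|\sigma\|^2\le\big(\tfrac78-\tfrac12\|\sigma\|^2\big)^2 .
\]
Also, $\mu\le\exp(-4E_j)\le1-\frac12\min\{1,E_j\}$ by~\eqref{eq:trig}. The triangle inequality now gives
\[
|F_j|\le1-\tfrac12\|\sigma\|^2-\tfrac1{16}\min\{1,E_j\},
\]
and the modulus bound follows from $1-x\le\exp(-x)$.

\end{document}
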